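# Optimal non-asymptotic confidence balls in density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive $L^2$ confidence balls for the projection of a density onto a finite dimensional space. When a bound on the density is known, we determine the minimax size of such balls up to absolute constants, for all sample sizes and dimensions and for arbitrarily small error probabilities. The upper bound needs no assumption on the models. When no bound is known, we build balls that are valid for all densities, and we identify the cost of this guarantee at every single density.

## 1 Introduction

Let $X_1,\dots,X_n$ be i.i.d. with unknown density $s$. Let $S$ be a linear space of dimension $d$, and let $\bar s$ be the orthogonal projection of $s$ onto $S$. Given a class $\mathcal P$ of densities, we look for a center $\hat s$ and a radius $\hat\rho$ such that
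$$\forall s\in\mathcal P,\qquad \mathbb P_s(\|\bar s-\hat s\|\le\hat\rho)\ge1-\beta. \tag{1}$$
The radius should be small, with probability $1-\alpha$, when $s$ is close to one of $N$ subspaces $S_m\subset S$, of dimensions $d_m$. If $\|s-\bar s\|\le\eta$, replacing $\hat\rho^2$ by $\eta^2+\hat\rho^2$ gives a confidence ball for $s$ itself.

In regression, this question was studied by Li [17], Baraud [2] and Cai & Low [7]. In density estimation, Lerasle [16, Theorem 4.1] obtained, for $s$ within $\eta_m$ of $S_m$, a squared radius of order
$$\eta^2+\eta_m^2+\frac{d_m}{n}+\frac{\sqrt d}{n}\ln\frac{N}{\alpha\beta}. \tag{2}$$
His theorem requires known bounds on $\|s\|$ and $\|s\|_\infty$, the inequality $\|t\|_\infty\le C_1\sqrt{d_m}\|t\|$ on every model, including $S$ (his assumption H2), and $\sqrt d\ln(N/\alpha\beta)=O(n)$ (his assumption H3).

Robins & van der Vaart [22] estimate the loss of an arbitrary estimator on a second sample, which avoids the product $\sqrt d\ln N$. Bull & Nickl [6] developed the asymptotic theory over Sobolev balls. Both papers work with uniformly bounded densities and fixed error probabilities.

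We improve on these results in two ways.

First, suppose only that $s\le M$, with $M$ known. We remove H2 and H3, and replace the last term of (2) by
$$\frac Mn\left(\ln N+\ln\frac e\beta+\sqrt{d\Big(d\wedge\ln\frac e{\alpha\beta}\Big)}\right).$$
None of these three terms can be improved.

Second, suppose that nothing is known about $s$. We build a ball satisfying (1) for all densities. Its squared radius is of the order of the loss of its center plus an explicit quantity $\tau_s^2$. We prove that every valid ball has radius at least $c\tau_s$ at every density $s$. This settles the pointwise problem for $\beta\le\alpha\le1/2$. We do not determine the pointwise rate when $\alpha$ is smaller than every power of $\beta$.

The closest results to this second one concern testing. Chhor & Carpentier [8] found the local separation rate for multinomials at fixed error probability, which is $\tau_s$ for regular histograms and fixed $\beta$. Blanchard & Fermanian [4] test the mean of a bounded vector by estimating the two norms of the covariance that enter $\tau_s$. They need a condition on the sample size, and their lower bounds are for Gaussian data. The shape $\sqrt{d\ln(1/\beta)}+\ln(1/\beta)$ is known in Gaussian regression [2] and in identity testing [10]; see also Kim [15] on testing with prescribed errors.

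Section 2 fixes the framework, and Section 3 gives the estimators of the loss and the choice of the center. Section 4 contains the main results. The proofs are in Section 5, except for three lemmas proved in the Appendix.

## 2 Notations and assumptions

### 2.1 Notations

Let $(\mathcal X,\mu)$ be a $\sigma$-finite measure space, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. We write $\mathcal D$ for the set of densities in $L^2(\mu)$, $\mathcal D_M$ for those bounded by $M$, and $S^*=S\cap\mathcal D$.

Given an orthonormal basis $(\psi_\lambda)$ of $S$, let $\Psi(z)=\sum_\lambda\psi_\lambda(z)\psi_\lambda\in S$ and $Y_i=\Psi(X_i)$. Then $\langle Y_i,t\rangle=t(X_i)$ for $t\in S$, and $\mathbb E_sY_i=\bar s$. Let $\Sigma_s$ be the covariance operator of $Y_1$, and put
$$v_s=\|\Sigma_s\|_{\rm op},\qquad F_s=\|\Sigma_s\|_{\rm HS},\qquad b=\text{the diameter of the $\mu$-essential range of }\Psi .$$
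Thus $\|Y_i-\bar s\|\le b$ almost surely. The number $b$ is known, and we exclude the trivial case $b=0$. For $x\ge1$, let
$$w_s(x)=\frac{F_s\sqrt x}{n}+\frac{v_sx}{n}+\frac{b^2x^2}{n^2},\qquad \tau_s^2(x)=b^2\wedge w_s(x). \tag{3}$$
We set $x_\beta=\ln(e/\beta)$, $x_{\alpha\beta}=\ln(e/(\alpha\beta))$ and $P_sf=\int fs\,d\mu$.

The letters $C,c$ denote positive absolute constants, and $\asymp$ means equality up to such constants. In definitions, $\kappa$ is a sufficiently large absolute constant. Our deviation bounds change only by an absolute factor when a constant is added to $x$, or when $n$ is replaced by a fixed fraction of $n$. We use this without comment to intersect a bounded number of events and to split the sample.

### 2.2 Basic definitions

**Definition 2.1.** $CS(\mathcal P,\beta)$ is the set of statistics $(\hat s,\hat\rho)\in S\times[0,\infty]$ satisfying (1). For $\mathcal F\subset\mathcal P$, the minimax size over $\mathcal F$ is
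$$\phi_n(\alpha,\beta,\mathcal P,\mathcal F)=\inf\Big\{r:\ \exists(\hat s,\hat\rho)\in CS(\mathcal P,\beta),\ \sup_{s\in\mathcal F}\mathbb P_s(\hat\rho>r)\le\alpha\Big\}.$$

Throughout, $(S_m)_{m\in\mathcal M}$ is an arbitrary finite collection of subspaces of $S$. It carries weights $L_m$ with $\sum_me^{-L_m}\le1$, for instance $L_m=\ln N$. We write $\pi_m$ for the projection onto $S_m$, $s_m=\pi_ms$, and $V_{s,m}=\operatorname{tr}(\pi_m\Sigma_s)$. The projection estimator on $S_m$ has quadratic risk $\|\bar s-s_m\|^2+V_{s,m}/n$ as an estimator of $\bar s$.

### 2.3 Main assumptions

Each result uses only one of the following assumptions.

**A1:** $b<\infty$. We then take $\mathcal P=\mathcal D$.

**A2:** a bound $M$ on $s$ is known. We then take $\mathcal P=\mathcal D_M$, and $S$ is arbitrary.

Under A2, we have $v_s\le M$, $F_s\le M\sqrt d$ and $\|\bar s\|^2\le M$.

Assumption A1 is weaker than H2. If $S$ satisfies H2, then $\|\Psi(z)\|^2\le C_1^2d$ almost everywhere, and
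$$b\le2C_1\sqrt d,\qquad \operatorname{tr}\Sigma_s\le C_1^2d,\qquad v_s\le F_s\le C_1\|s\|\sqrt d. \tag{4}$$
The last bound follows from $2s(z)s(z')\le s(z)^2+s(z')^2$, which gives $F_s^2\le\mathbb E_s\langle Y_1,Y_2\rangle^2\le\int\|\Psi\|^2s^2d\mu$.

## 3 Technical tools

### 3.1 Estimation of $\|\bar s-t\|^2$ without a bound on $s$

Assume A1 and $n\ge4$. Let $p=\lfloor n/2\rfloor$ and $G_i=(Y_{2i}-Y_{2i-1})/\sqrt2$ for $i\le p$. Define
$$\hat v=\Big\|\frac1p\sum_{i}G_i\otimes G_i\Big\|_{\rm op},\qquad \hat F^2=\frac1{p(p-1)}\sum_{i\ne j}\langle G_i,G_j\rangle^2,$$
and let $\hat w(x)$ be $w_s(x)$ with $\hat F,\hat v$ in place of $F_s,v_s$. For $t\in S$, let
$$U(t)=\frac1{n(n-1)}\sum_{i\ne j}\langle Y_i-t,Y_j-t\rangle,$$
$$\hat R_x(t)=\big(2U(t)+\kappa\hat w(x)\big)_+\wedge\big(\|Y_1-t\|+b\big)^2. \tag{5}$$
When $n<4$, only the second term of the minimum is kept.

**Theorem 3.1.** *Assume A1. For all $s\in\mathcal D$, $t\in S$ and $x\ge1$, with probability at least $1-e^{-x}$,*
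$$\|\bar s-t\|^2\le\hat R_x(t)\le C\big(\|\bar s-t\|^2+\tau_s^2(x)\big).$$

**Comments.**

- The statistic $U(t)$ is the one used in [22] and [6].
- The estimator $\hat v$ can be much larger than $v_s$. The point of the proof is that the other two terms of (3) always absorb the excess, so no relation between $n$ and $d$ is needed.

### 3.2 Estimation of $\|\bar s-t\|^2$ on an arbitrary space

Under A2, the $Y_i$ may have only two moments, so $U(t)$ has to be replaced. Let $k\le n/2$ be a positive integer. Let $Z_1,\dots,Z_k,Z_1',\dots,Z_k'$ be the averages of the $Y_i-t$ over $2k$ disjoint blocks of size $\lfloor n/2k\rfloor$. Define
$$T_k(t)=\min_{|I|,|J|\ge3k/4}\ \max_{A\subset I,\ B\subset J}\ \frac1{k^2}\sum_{i\in A,\,j\in B}\langle Z_i,Z_j'\rangle,$$
where $I,J\subset\{1,\dots,k\}$. For $x\ge1$ and $k=\lceil32(x+1)\rceil$, let
$$\hat R_x(t)=\begin{cases}8T_k(t)+1088\,M(\sqrt{dk}+k)/n&\text{if }2k\le n,\\ (\|t\|+\sqrt M)^2&\text{otherwise.}\end{cases} \tag{6}$$

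**Theorem 3.2.** *Assume A2. For all $s\in\mathcal D_M$, $t\in S$ and $x\ge1$, with probability at least $1-e^{-x}$,*
$$\|\bar s-t\|^2\le\hat R_x(t)\le C\Big(\|\bar s-t\|^2+M\frac{\sqrt{dx}+x}{n}\Big).$$

**Comments.**

- The proof gives $T_k$ the Gaussian remainder $(F_s\sqrt x+v_sx)/n$ under second moments alone. The median-of-means estimator of Joly & Lugosi [14] gives $F_sx/n$.
- Deleting a few rows and columns to control a heavy-tailed matrix is a familiar idea in random matrix theory; see Rebrova & Vershynin [21].

### 3.3 Choice of the center

**Proposition 3.3.** *Let $n\ge8$ and $x\ge1$. Under either assumption, there is an estimator $\tilde s_x\in S$ with the following property. For each $s\in\mathcal P$ and $m\in\mathcal M$, with probability at least $1-e^{-x}$,*
$$\|\tilde s_x-\bar s\|^2\le C\|\bar s-s_m\|^2+C\begin{cases}(V_{s,m}+v_sL_m)/n+b^2L_m^2/n^2+w_s(x)&\text{under A1},\\ M(d_m+L_m+x)/n&\text{under A2}.\end{cases}$$

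The construction uses standard ideas: pairwise comparisons as in Devroye & Lugosi [9], penalized in the manner of Goldenshluger & Lepski [12]. Related risk bounds were proved by Birgé [3].

## 4 Main results

### 4.1 Adaptive confidence balls

#### Construction

We split the sample into two halves, as in [22]. For $x\ge1$, let $B_x$ be the ball with center $\tilde s_x$ and squared radius $\hat R_x(\tilde s_x)$. The center is computed on the first half. The function $\hat R_x$ is computed on the second half, by (5) under A1 and by (6) under A2.

Our ball $(\hat s,\hat\rho)$ is the one with the smallest radius in the following list:

- the balls $B_{x_\beta+i}$, for $i=0,\dots,n$;
- the trivial ball, which is $(Y_1,b)$ under A1 and $(0,\sqrt M)$ under A2;
- under A2, the ball with squared radius $\kappa M(d+x_\beta)/n$, centered at the estimator $\tilde s_{x_\beta}$ built for the single model $S$ with weight $0$.

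If $n<16$, we use the trivial ball. The construction does not depend on $\alpha$.

#### Performances

**Theorem 4.1.** *Let $n\ge1$ and $\alpha,\beta\in(0,1)$.*

*(i) Under A1, $(\hat s,\hat\rho)\in CS(\mathcal D,\beta)$. For every $s\in\mathcal D$, with probability at least $1-\alpha$,*
$$\hat\rho^2\le C\min_{m}\Big\{\|\bar s-s_m\|^2+\frac{V_{s,m}+v_sL_m}{n}+\frac{b^2L_m^2}{n^2}\Big\}+C\tau_s^2(x_{\alpha\beta}).$$

*(ii) Under A2, $(\hat s,\hat\rho)\in CS(\mathcal D_M,\beta)$ and $\hat\rho^2\le M$. For every $s\in\mathcal D_M$, with probability at least $1-\alpha$,*
$$\hat\rho^2\le C\min_m\Big\{\|\bar s-s_m\|^2+\frac Mn\Big(d_m+L_m+x_\beta+\sqrt{d\,(d\wedge x_{\alpha\beta})}\Big)\Big\}.$$

**Comments.**

- After $\eta^2$ is added to $\hat\rho^2$, both parts give confidence balls on the class considered in [16, Theorem 4.1].
- In (ii), the collection costs nothing if $\ln N\le\sqrt d$, or if one can take $L_m\le Cd_m$.
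- Under H2 and H3, (4) shows that (i) is never of larger order than (2). It requires no knowledge of $\|s\|$ or $\|s\|_\infty$, and $s$ may be unbounded.
- Any estimator $\check s$ built on the whole sample can serve as the center. The ball $(\check s,\hat\rho+\|\check s-\hat s\|)$ contains ours. When ours covers $\bar s$, the new radius is at most $2\hat\rho+\|\check s-\bar s\|$.
- The constants are not optimized, and we make no claim of computational efficiency under A2.

### 4.2 Optimality of the balls

The first lower bound holds for every space and at every density.

**Theorem 4.2.** *Assume A1 and $\beta\le1/10$. For every $(\hat s,\hat\rho)\in CS(\mathcal D,\beta)$ and every $s\in\mathcal D$,*
$$\mathbb P_s\big(\hat\rho\ge c\,\tau_s(x_\beta)\big)>1/2 .$$
*If $S$ is the space of histograms on a finite partition of $\mathcal X$, the same holds with $S^*$ in place of $\mathcal D$.*

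**Comments.**

- Combined with Theorem 3.1 for $t=\bar s$, this gives $\phi_n(\alpha,\beta,\mathcal D,\{s\})\asymp\tau_s(x_\beta)$ for $\beta\le\alpha\le1/2$.
- The two theorems describe all attainable radius functions $r(s)$, up to constants and a doubling of the sample. Suppose that a valid ball has radius at most $r(s)$ with probability $1-\alpha\ge1/2$, for each $s$. Then its center has error at most $r(s)$ with probability $1-\alpha-\beta$, and $r(s)\ge c\tau_s(x_\beta)$. Conversely, given these two properties, Theorem 3.1 applied to $n$ new observations gives a valid ball of radius at most $Cr(s)$ with probability $1-\alpha-2\beta$.
- Assumption A1 is necessary. If $b=\infty$, Step 1 of the proof shows that every ball in $CS(\mathcal D,\beta)$ has infinite radius with probability at least $1-2\beta$.

The second lower bound shows that Theorem 4.1(ii) is sharp in all its parameters.

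**Theorem 4.3.** *Let $S$ and $S_m$ be the regular histograms on $\mathcal X=[0,2/M]$ with $d\ge2$ and $d_m$ cells, where $d_m$ divides $d$. For all $n\ge1$ and $\alpha,\beta\le1/10$,*
$$\phi_n^2(\alpha,\beta,S^*\cap\mathcal D_M,S_m^*\cap\mathcal D_M)\asymp M\wedge\frac Mn\Big(d_m+x_\beta+\sqrt{d\,(d\wedge x_{\alpha\beta})}\Big).$$

The proof also exhibits a collection of $N$ lines for which the term $M(1\wedge n^{-1}\ln N)$ is necessary.

Without a bound on the density, the answer is different.

**Corollary 4.4.** *Let $S$ and $S_m$ be as above, on $\mathcal X=[0,1]$. For $\beta\le1/10$ and $\beta\le\alpha\le1/2$,*
$$\phi_n^2(\alpha,\beta,S^*,S_m^*)\asymp d\wedge\Big(\frac{\sqrt{d\,d_mx_\beta}+d_mx_\beta}{n}+\frac{d\,x_\beta^2}{n^2}\Big).$$

This is the quantity that [16, Theorem 4.2] bounds from below by a multiple of $(\sqrt d\vee d_m)/n$. That bound is therefore not sharp, even for fixed $\alpha$ and $\beta$.

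### 4.3 Application to regular densities

Let $\mathcal X=[0,1]$ and $\|s\|_\gamma^2=\sum_{k\in\mathbb Z}(1\vee|k|)^{2\gamma}|c_k(s)|^2$, where the $c_k(s)$ are the Fourier coefficients of $s$.

**Proposition 4.5.** *Let $\gamma,R>0$, $\beta\in(0,1)$ and $n\ge1$. There is a ball that contains $s$ with probability at least $1-\beta$ whenever $\|s\|_\gamma\le R$. If $\gamma'\ge\gamma$ and $\|s\|_{\gamma'}\le R'$, then with probability at least $1-\alpha$ its radius is at most*
$$K\big(n^{-\gamma'/(2\gamma'+1)}\vee n^{-2\gamma/(4\gamma+1)}\big),\qquad K=K(\gamma,R,R',\alpha,\beta).$$

This is the rate obtained in [22] for bounded densities, without the extra factor $\ln n$ of [16]. Here $s$ need not be bounded, which matters when $\gamma\le1/2$.

## 5 Proofs

We drop the subscript $s$ from $\Sigma,v,F,w$ when no confusion can arise.

### 5.1 Proof of Theorem 3.1

We use two lemmas, proved in the Appendix.

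**Lemma 5.1.** *Let $Y_1,\dots,Y_n$, $n\ge2$, be i.i.d. in a Euclidean space, with mean $\theta$, covariance $\Sigma$ and $\|Y_i-\theta\|\le b$. Define $w$ and $U$ as above. For all $t$ and $x\ge1$, with probability at least $1-e^{-x}$,*
$$\big|U(t)-\|\theta-t\|^2\big|\le\tfrac12\|\theta-t\|^2+Cw(x).$$

**Lemma 5.2.** *Assume A1, $n\ge4$ and $x\ge1$. With probability at least $1-e^{-x}$,*
$$F\le C(\hat F+b^2x/n),\qquad \hat F\le C(F+b^2x/n),$$
$$v\le C(\hat v+b^2x/n),\qquad \hat v\le C\big(v+b\sqrt{F/n}+b^2x/n\big).$$

Since $2b\sqrt{F/n}\,y/n\le F/n+b^2y^2/n^2$, the last inequality gives
$$\frac{\hat vy}{n}\le C\Big(\frac{vy}n+\frac Fn+\frac{b^2y^2}{n^2}\Big)\qquad\text{for all }y\ge x. \tag{7}$$
Hence $\hat w(x)\asymp w(x)$ on the event of Lemma 5.2. By Lemma 5.1, for $\kappa$ large enough,
$$\|\bar s-t\|^2\le2U(t)+\kappa\hat w(x)\le3\|\bar s-t\|^2+Cw(x).$$
The second term in (5) lies almost surely between $\|\bar s-t\|^2$ and $(\|\bar s-t\|+2b)^2$. This proves the theorem for $n\ge4$. It also covers $n<4$, where $\tau_s^2(x)\ge b^2/9$. ∎

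### 5.2 Proof of Theorem 3.2

If $2k>n$, the result follows from $\|\bar s\|^2\le M\le CMx/n$. Assume $2k\le n$, and let $\ell=\lfloor n/2k\rfloor\ge n/4k$ and $\delta=\bar s-t$. The vectors $\xi_i=Z_i-\delta$ and $\xi'_j=Z_j'-\delta$ are i.i.d. and centered, with covariance $\Sigma_0=\Sigma/\ell$. Put
$$\Gamma=\max_{A,B\subset\{1,\dots,k\}}\Big|\sum_{i\in A,\,j\in B}\big(\langle Z_i,Z_j'\rangle-\|\delta\|^2\big)\Big|.$$

**Step 1: the expectation of $\Gamma$.** Let $\zeta=\sum_i\varepsilon_i\xi_i$, where the $\varepsilon_i$ are independent random signs. For a fixed bounded set $W$, symmetrization and contraction [5, Section 11.3] give
$$\mathbb E\sup_{u\in W}\sum_i|\langle\xi_i,u\rangle|\le k\sup_{u\in W}\|\Sigma_0^{1/2}u\|+2\,\mathbb E\sup_{u\in W}\langle\zeta,u\rangle. \tag{8}$$
First take for $W$ the image of the unit ball under $\Sigma_0^{1/2}$. Since $\mathbb E\|\Sigma_0^{1/2}\zeta\|^2=kF^2/\ell^2$, and the $\xi'_j$ have the same law as the $\xi_i$, we get
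$$\mathbb E\max_B\Big\|\Sigma_0^{1/2}\sum_{j\in B}\xi_j'\Big\|\le\frac{kv+2\sqrt kF}{\ell}.$$
Next apply (8), conditionally on the $\xi_j'$, to the set $W$ of all sums $\sum_{j\in B}\xi_j'$. For this set,
$$\mathbb E\sup_{u\in W}\langle\zeta,u\rangle\le\sum_j\mathbb E|\langle\zeta,\xi_j'\rangle|\le k^{3/2}F/\ell.$$
Therefore
$$\mathbb E\max_{A,B}\Big|\sum_{i\in A,\,j\in B}\langle\xi_i,\xi_j'\rangle\Big|\le\frac{k^2v+4k^{3/2}F}{\ell}.$$
The terms $\langle\delta,\xi_i\rangle$ and $\langle\delta,\xi_j'\rangle$ contribute at most $2k^2\|\delta\|\sqrt{v/\ell}$ to $\mathbb E\Gamma$. Using $4\|\delta\|\sqrt{v/\ell}\le\|\delta\|^2/8+32v/\ell$, we obtain
$$\frac{2\,\mathbb E\Gamma}{k^2}\le\Delta:=\frac{\|\delta\|^2}{8}+136\,\frac{F\sqrt k+vk}{n}.$$
By Markov's inequality, the set $\mathcal E\subset S^{2k}$ of values of $(Z,Z')$ for which $\Gamma\le k^2\Delta$ has probability at least $1/2$.

**Step 2: deleting blocks.** Let $H$ be the Hamming distance from $(Z,Z')$ to $\mathcal E$. The bounded differences inequality, applied to both tails of $H$, gives $\mathbb P(\mathcal E)\,\mathbb P(H\ge u)\le e^{-u^2/(2k)}$. Thus $H<k/4$ with probability at least $1-2e^{-k/32}\ge1-e^{-x}$.

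On this event, $(Z,Z')$ agrees with a point of $\mathcal E$ on index sets $I_0,J_0$ of sizes at least $3k/4$. Hence, for all $A\subset I_0$ and $B\subset J_0$,
$$\Big|\frac1{k^2}\sum_{i\in A,\,j\in B}\langle Z_i,Z_j'\rangle-\frac{|A||B|}{k^2}\|\delta\|^2\Big|\le\Delta.$$
Taking $(I,J)=(I_0,J_0)$ gives $T_k(t)\le\|\delta\|^2+\Delta$. For any admissible $(I,J)$, the sets $I\cap I_0$ and $J\cap J_0$ have at least $k/2$ elements, so $T_k(t)\ge\|\delta\|^2/4-\Delta$. The theorem now follows from $F\le M\sqrt d$ and $v\le M$. ∎

### 5.3 Proof of Proposition 3.3

We first recall how to estimate $\langle\bar s,u\rangle$, for a unit vector $u\in S$, with failure probability $e^{-y}$, $y\ge1$.

- Under A1, use the empirical mean of $u$. By Bernstein's inequality, its error is at most $C(\sqrt{vy/n}+by/n)$.
- Under A2, use a median of $\lceil8y\rceil$ block means, or $0$ if there are fewer observations than blocks. The error is at most $C\sqrt{My/n}$. This follows from the inequalities of Chebyshev and Hoeffding in the first case, and from $\|\bar s\|^2\le M$ in the second.

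**Candidates.** We build $t_m\in S_m$ on the first half of the sample, of size $p$.

Under A1, $t_m$ is the average of the $\pi_mY_i$. Let $U_m$ be the statistic $U(s_m)$ computed from these vectors. Then
$$\|t_m-s_m\|^2=\frac1{p^2}\sum_i\|\pi_mY_i-s_m\|^2+\frac{p-1}pU_m.$$
Bernstein's inequality for the sum, whose terms lie in $[0,b^2]$, and Lemma 5.1 for $U_m$ give $\|t_m-s_m\|^2\le C(V_{s,m}/n+w(x))$ with probability at least $1-e^{-x}$.

Under A2, take a $1/2$-net of the unit sphere of $S_m$ with at most $5^{d_m}$ points. For each $u$ in the net, estimate $\langle\bar s,u\rangle$ with $y=x+d_m\ln5$. Let $t_m$ minimize, over $t\in S_m$, the largest discrepancy between $\langle t,u\rangle$ and these estimates. Then $\|t_m-s_m\|$ is at most four times the largest estimation error. So $\|t_m-s_m\|^2\le CM(d_m+x)/n$ with probability at least $1-e^{-x}$.

**Selection.** We now condition on the first half and use the second. Let $u_{mm'}$ be the unit vector in the direction of $t_m-t_{m'}$, or $0$ if $t_m=t_{m'}$. Let $\hat\theta_{mm'}$ estimate $\langle\bar s,u_{mm'}\rangle$ with $y=L_m+L_{m'}+x+2$. Set
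$$e_m=\kappa\Big(\sqrt{\frac{\hat v(L_m+x)}n}+\frac{b(L_m+x)}n\Big)\ \text{ under A1},\qquad e_m=\kappa\sqrt{\frac{M(L_m+x)}n}\ \text{ under A2}.$$
Apply a union bound and, under A1, the inequality $v\le C(\hat v+b^2x/n)$. With probability at least $1-e^{-x}$,
$$|\hat\theta_{mm'}-\langle\bar s,u_{mm'}\rangle|\le e_m+e_{m'}\qquad\text{for all }m,m'.$$
Let $\tilde s_x=t_{\hat m}$, where $\hat m$ minimizes
$$\operatorname{crit}(m)=e_m+\max_{m'}\big\{|\langle t_m,u_{mm'}\rangle-\hat\theta_{mm'}|-e_{m'}\big\}.$$
On the event above, $\operatorname{crit}(\hat m)\le\operatorname{crit}(m)\le\|t_m-\bar s\|+2e_m$, and
$$\|t_{\hat m}-t_m\|\le\langle t_{\hat m}-\bar s,u_{\hat mm}\rangle+\|\bar s-t_m\|\le\operatorname{crit}(\hat m)+2e_m+\|\bar s-t_m\|.$$
Hence $\|\tilde s_x-\bar s\|\le3\|t_m-\bar s\|+4e_m$. It remains to insert the bounds on the candidates and, under A1, inequality (7) with $y=L_m+x$. ∎

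### 5.4 Proof of Theorem 4.1

The case $n<16$ is immediate, so assume $n\ge16$.

Conditioning on the first half shows that $B_x$ misses $\bar s$ with probability at most $e^{-x}$. The probability that some ball of the list misses $\bar s$ is therefore at most $\beta/(e-1)+\beta/e<\beta$. This proves (1).

Let $i=\lceil\ln(1/\alpha)\rceil$ and $x=x_\beta+i$, so that $x\le2x_{\alpha\beta}$ and $2e^{-x}\le\alpha$. If $i\le n$, then $B_x$ is in the list. With probability at least $1-\alpha$, its radius is bounded by combining Theorem 3.1 or 3.2 with Proposition 3.3, applied to the best $m$. If $i>n$, then $x_{\alpha\beta}>n$.

For (i), use the trivial ball if $w(x_{\alpha\beta})\ge b^2$, which includes the case $i>n$. Otherwise use $B_x$.

For (ii), use the last ball of the list if $x_{\alpha\beta}\ge d$. Otherwise $x_{\alpha\beta}\le\sqrt{dx_{\alpha\beta}}$. We then use $B_x$ if $i\le n$, and the trivial ball if $i>n$. ∎

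### 5.5 Proof of Theorem 4.2

For small $\beta$, Ingster's second moment method only shows that the radius is large with probability $\beta^c$. The next lemma raises this probability to $1/2$. It rests on the reverse hypercontractivity of Mossel, Oleszkiewicz & Sen [19], whose use in converse bounds is due to Liu, van Handel & Verdú [18]. The Appendix gives a direct proof.

**Lemma 5.3.** *Let $\beta\le1/10$, $s\in\mathcal P$ and $(\hat s,\hat\rho)\in CS(\mathcal P,\beta)$. Let $g$ be a random function with $|g|\le1$, $P_sg=0$ and $s(1+g/2)\in\mathcal P$, and let $g'$ be an independent copy of $g$. Assume that*
$$\mathbb E\,e^{nP_s(gg')}\le\beta^{-1/10}\qquad\text{and}\qquad\mathbb P\big(\|P_s(g\Psi)\|<4r\big)\le\beta/4.$$
*Then $\mathbb P_s(\hat\rho\ge r)>1/2$.*

Let $x=n\wedge\ln(1/\beta)\ge1$ and $\Phi=\Psi-\bar s$, and put
$$t_1=b^2x^2/n^2,\qquad t_2=vx/n,\qquad t_3=F\sqrt x/n.$$
We prove $\mathbb P_s(\hat\rho^2\ge ct_j)>1/2$ for $j=1$ in all cases, for $j=2$ when $t_2\ge t_1$, and for $j=3$ when $t_3\ge t_1\vee8t_2$. This suffices, because $\tau_s^2(x_\beta)\le4(t_1+t_2+t_3)$. If $x=n$, then $t_1=b^2$ and the first case is enough. So we may assume $x=\ln(1/\beta)$ in Steps 2 and 3.

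**Step 1: the term $t_1$.** We use the contamination argument of Bahadur & Savage [1]. Some point of the essential range of $\Psi$ is at distance at least $b/2$ from $\bar s$. Let $f$ be the uniform density on a set of finite positive measure on which $\Psi$ is within $b/6$ of this point. For histograms, take a cell. Then $\|\bar f-\bar s\|\ge b/3$.

Let $a=x/(5n)$, $s'=(1-a)s+af$ and $A=\{\|\hat s-\bar s\|\le\hat\rho<ab/6\}$. On $A$, the ball misses $\bar s'$. Hence
$$\beta\ge\mathbb P_{s'}(A)\ge(1-a)^n\,\mathbb P_s(A)\ge e^{-x/4}\,\mathbb P_s(A).$$
It follows that $\mathbb P_s(\hat\rho<ab/6)\le\beta+\beta^{3/4}<1/2$.

When $b=\infty$, we can let $a\to0$ and $a\|\bar f-\bar s\|\to\infty$ in this argument, which gives $\mathbb P_s(\hat\rho<\infty)\le2\beta$.

**Step 2: the term $t_2$.** Let $u$ be a unit eigenvector of $\Sigma$ for the eigenvalue $v$. Take $g=a\langle u,\Phi\rangle$ with $a^2=x/(10nv)$. Since $t_2\ge t_1$, we have $|g|\le ab\le1$. Moreover $nP_sg^2=x/10$ and $\|P_s(g\Psi)\|^2=a^2v^2=t_2/10$. So Lemma 5.3 applies.

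**Step 3: the term $t_3$.** Let $\epsilon^2=\sqrt x/(8nF)$. The assumption $t_3\ge t_1\vee8t_2$ gives $\epsilon b\le1$ and $F\ge8v\sqrt x$. Let $\xi\sim\mathcal N(0,\epsilon^2I)$ in $S$, and put
$$h_\xi=\sin\langle\xi,\Phi\rangle,\qquad g=\tfrac12(h_\xi-P_sh_\xi),\qquad\delta_\xi=P_s(h_\xi\Phi)=2P_s(g\Psi).$$

*Separation.* For $u,u'\in S$,
$$\mathbb E\big[\sin\langle\xi,u\rangle\sin\langle\xi,u'\rangle\big]=e^{-\epsilon^2(\|u\|^2+\|u'\|^2)/2}\sinh\big(\epsilon^2\langle u,u'\rangle\big).$$
Since $y\sinh(\epsilon^2y)\ge\epsilon^2y^2$ for all real $y$, and $\|\Phi\|\le b$, we get
$$\mathbb E\|\delta_\xi\|^2\ge e^{-1}\epsilon^2\,\mathbb E_s\langle\Phi(X_1),\Phi(X_2)\rangle^2=\epsilon^2F^2/e.$$
The differential of $\xi\mapsto\delta_\xi$ is $P_s(\cos\langle\xi,\Phi\rangle\,\Phi\otimes\Phi)$, which has operator norm at most $v$. The Gaussian Poincaré inequality gives $(\mathbb E\|\delta_\xi\|)^2\ge\epsilon^2(F^2/e-v^2)\ge\epsilon^2F^2/4$. Gaussian concentration then gives
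$$\mathbb P\big(\|\delta_\xi\|<\epsilon F/4\big)\le e^{-F^2/(32v^2)}\le e^{-2x}\le\beta/4.$$

*Second moment.* We have $P_s(gg')=H(\xi,\xi')/4$, where $H(\xi,\xi')=\operatorname{Cov}_s(h_\xi,h_{\xi'})$. We use the Maurey–Pisier inequality [20]: if $f$ is smooth and Lipschitz with $\mathbb Ef(\xi)=0$, and $\omega$ is an independent standard Gaussian vector, then
$$\mathbb Ee^{f(\xi)}\le\mathbb E\exp\Big(\frac{\pi\epsilon}2\langle\nabla f(\xi),\omega\rangle\Big).$$
The function $H$ is odd in $\xi$, and $\nabla_\xi H$ is odd in $\xi'$. We can therefore apply the inequality in each variable in turn:
$$\mathbb Ee^{nH/4}\le\mathbb Ee^{\lambda\langle\omega,Q\omega'\rangle},\qquad\lambda=\frac{\pi^2}{16}n\epsilon^2\le\frac{\sqrt x}{8F}.$$
Here $\omega,\omega'$ are independent standard Gaussian vectors, and $Q=\nabla_\xi\nabla_{\xi'}H$. With $\chi=\cos\langle\xi,\Phi\rangle$ and $\chi'=\cos\langle\xi',\Phi\rangle$,
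$$Q=P_s(\chi\chi'\,\Phi\otimes\Phi)-P_s(\chi\Phi)\otimes P_s(\chi'\Phi).$$
This is the cross-covariance of $\chi\Phi$ and $\chi'\Phi$, so $\|Q\|_{\rm op}\le v$ by the Cauchy–Schwarz inequality.

The squared Hilbert–Schmidt norm of the first term of $Q$ is
$$\mathbb E_s\big[(\chi\chi')(X_1)\,(\chi\chi')(X_2)\,\langle\Phi(X_1),\Phi(X_2)\rangle^2\big]\le F^2.$$
The second term has Hilbert–Schmidt norm at most $v$. Thus $\|Q\|_{\rm HS}\le2F$.

Let $\sigma_j$ be the singular values of $Q$. They satisfy $\lambda\sigma_j\le1/64$, so, given $(\xi,\xi')$,
$$\mathbb Ee^{\lambda\langle\omega,Q\omega'\rangle}=\prod_j(1-\lambda^2\sigma_j^2)^{-1/2}\le e^{4\lambda^2F^2}\le e^{x/16}.$$
Lemma 5.3 applies with $r=\epsilon F/32$, that is, $r^2=ct_3$.

Finally, if $S$ is a histogram space and $s\in S^*$, all the alternatives used above belong to $S^*$. This proves the last assertion. ∎

### 5.6 Proof of Theorem 4.3

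The upper bound is Theorem 4.1(ii) for the single model $S_m$. For the lower bound, a dilation reduces the problem to $M=2$. Let $x=\ln(1/\beta)$ and $y=\ln(1/\alpha)$.

Let $q\ge2$ divide $d$, and let $J=\lfloor q/2\rfloor\ge q/3$. For $j\le J$, let $\varphi_j$ equal $1$ on cell $2j-1$ of the regular partition into $q$ cells, $-1$ on cell $2j$, and $0$ elsewhere. For $0<a\le1$ and independent random signs $\xi_j$, let $g_\xi=a\sum_j\xi_j\varphi_j$. Then $2a^2/3\le\|g_\xi\|^2\le a^2$, and
$$\mathbb Ee^{n\langle g_\xi,g_{\xi'}\rangle}=\cosh(2na^2/q)^J\le e^{n^2a^4/q}. \tag{9}$$

**Step 1: the terms in $\beta$.** Apply Lemma 5.3 at $s=1$, with $q=d$. Fixed signs and $a^2=1\wedge x/(10n)$ give $\phi_n^2\ge c(1\wedge x/n)$. Random signs and $a^2=1\wedge\sqrt{dx/10}/n$ give $\phi_n^2\ge c(1\wedge\sqrt{dx}/n)$.

**Step 2: the term $d_m$.** We use Assouad's argument. Suppose that $a^2\le q/(100n)$, draw $\xi$, and draw the sample from $1+g_\xi$. Two such densities that differ in one sign have Hellinger affinity at least $1-2a^2/q$. The corresponding laws of the sample are therefore at total variation distance at most $\sqrt{4na^2/q}\le1/5$.

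Thus the sign of $\langle\hat s,\varphi_j\rangle$ differs from $\xi_j$ with probability at least $2/5$. It follows that at least $J/10$ signs are wrong with probability at least $1/3$. In that case $\|\hat s-1-g_\xi\|^2\ge a^2/15$. By (1),
$$\mathbb E_\xi\,\mathbb P_{1+g_\xi}(\hat\rho^2\ge a^2/15)\ge1/3-\beta>1/5. \tag{10}$$
Taking $q=d_m$ gives $\phi_n^2\ge c(1\wedge d_m/n)$ when $d_m\ge2$. Step 1 covers $d_m=1$.

Applied to the $N=2^J$ lines spanned by the densities $1+g_\xi$, (10) also proves the remark following the theorem.

**Step 3: the term in $\alpha$.** If $\alpha>10^{-3}$, then $y\le3x$ and Step 1 suffices. Otherwise take $q=d$ and $a^2=1\wedge\sqrt{d(d\wedge y)}/(100n)$. By (9), the likelihood ratio of the mixture with respect to $\mathbb P_1$ has second moment at most $e^{y/2}$. The Cauchy–Schwarz inequality and (10) give
$$\mathbb P_1(\hat\rho^2\ge a^2/15)\ge\sqrt\alpha/25>\alpha.$$
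Since $\sqrt{d(d\wedge x_{\alpha\beta})}\le\sqrt{2dx}+\sqrt{d(d\wedge y)}$, the three steps prove the lower bound. ∎

### 5.7 Proof of Corollary 4.4

Here $b^2=2d$. Every $s\in S_m^*$ is bounded by $d_m$, so $v_s\le d_m$. By (4) with $C_1=1$, we also have $V_{s,m}\le d_m$ and $F_s^2\le dd_m$. The upper bound follows from Theorem 4.1(i) for the single model $S_m$, because $\hat\rho\le b$ and $x_{\alpha\beta}\le2x_\beta$.

For the lower bound, apply Theorem 4.2. If $d_m<d$, take $s$ uniform on one cell of $S_m$. Then $\Sigma_s$ has the eigenvalue $d_m$ with multiplicity $d/d_m-1$, so $v_s=d_m$ and $F_s^2\ge dd_m/2$. If $d_m=d$, take $s$ uniform on two cells, for which $v_s=F_s=d/2$. ∎

### 5.8 Proof of Proposition 4.5

Let $J=\lceil n^{2/(4\gamma+1)}\rceil$. For $1\le j\le J$, let $S_j$ be the space of trigonometric polynomials of degree at most $j$. Take $S=S_J$ and $L_j=\ln J$. We use the ball of Theorem 4.1(i) and add $R^2J^{-2\gamma}$ to its squared radius. This gives the coverage.

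Now let $\|s\|_{\gamma'}\le R'$. By (4), $b^2\le CJ$, $V_{s,j}\le3j$ and $F_s\le CR'\sqrt J$. If $t\in S$, then $t^2$ has degree at most $2J$. Hence, with $\gamma_0=\gamma\wedge1/4$,
$$v_s\le\sum_{|k|\le2J}|c_k(s)|\le CR'J^{1/2-\gamma_0}.$$
Since $\sqrt J(\ln J)^2\le Kn$, the terms $v_sL_j/n$, $b^2L_j^2/n^2$ and $\tau_s^2(x_{\alpha\beta})$ are all at most $K\sqrt J/n$. The squared radius is therefore at most
$$K\min_{j\le J}\big(j^{-2\gamma'}+j/n+\sqrt J/n+J^{-2\gamma}\big).$$
The choice $j=\lceil n^{1/(2\gamma'+1)}\rceil\le J$ gives the result. ∎

## 6 Appendix

### 6.1 Proof of Lemma 5.1

We use the inequality of Giné, Latała & Zinn [11], in the form given by Houdré & Reynaud-Bouret [13]. Let $h$ be a bounded symmetric kernel with $\mathbb Eh(Y_1,\cdot)=0$. With probability at least $1-6e^{-x}$,
$$\Big|\sum_{i\ne j}h(Y_i,Y_j)\Big|\le C\Big(n\|h\|_2\sqrt x+n\|h\|_{\rm op}\,x+\sqrt n\sup_y\|h(y,\cdot)\|_2\,x^{3/2}+\|h\|_\infty x^2\Big).$$
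The norms are relative to the law of $Y_1$, and $\|h\|_{\rm op}$ is the norm of the integral operator on $L^2$ with kernel $h$.

For $h(y,y')=\langle y-\theta,y'-\theta\rangle$, the four norms are at most $F$, $v$, $b\sqrt v$ and $b^2$. Since $2b\sqrt v(x/n)^{3/2}\le vx/n+b^2x^2/n^2$, we get $|U(\theta)|\le Cw(x)$.

Next,
$$U(t)=\|\theta-t\|^2+U(\theta)+\frac2n\sum_i\langle Y_i-\theta,\theta-t\rangle.$$
By Bernstein's inequality, the last term has absolute value at most
$$C\|\theta-t\|\big(\sqrt{vx/n}+bx/n\big)\le\tfrac12\|\theta-t\|^2+Cw(x).\qquad∎$$

### 6.2 Proof of Lemma 5.2

We have $\|G_i\|\le b$ and $\mathbb E\,G_i\otimes G_i=\Sigma$.

**Bounds for $\hat F$.** View the $G_i\otimes G_i$ as vectors for the Hilbert–Schmidt norm. They lie within $2b^2$ of their mean. Their covariance operator has Hilbert–Schmidt norm, and hence operator norm, at most $(\mathbb E\langle G_1,G_2\rangle^4)^{1/2}\le b^2F$. Lemma 5.1 with $t=0$ gives
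$$|\hat F^2-F^2|\le\frac{F^2}2+C\Big(\frac{b^2Fx}p+\frac{b^4x^2}{p^2}\Big)\le\frac{3F^2}4+C\frac{b^4x^2}{n^2}.$$
This proves the first two inequalities.

**Lower bound for $\hat v$.** Let $u$ be a unit eigenvector for $v$. Then $\hat v\ge p^{-1}\sum_i\langle u,G_i\rangle^2$. The summands lie in $[0,b^2]$ and have mean $v$. Bernstein's inequality gives $\hat v\ge v/2-Cb^2x/n$.

**Upper bound for $\hat v$.** Let $A_i=G_i\otimes G_i-\Sigma$ and $\bar A=p^{-1}\sum_iA_i$, so that
$$p^2\bar A^2=\sum_iA_i^2+\sum_{i\ne j}A_iA_j.$$
Since $A_i^2\preceq2b^2(G_i\otimes G_i+\Sigma)$, the first sum has operator norm at most $2pb^2(\hat v+v)$.

In the second sum, terms indexed by different unordered pairs are orthogonal in $L^2$. As $0\preceq\mathbb EA_1^2\preceq b^2\Sigma$,
$$\mathbb E\Big\|\sum_{i\ne j}A_iA_j\Big\|_{\rm HS}^2\le2p^2\operatorname{tr}\big((\mathbb EA_1^2)^2\big)\le2p^2b^4F^2.$$
Therefore
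$$\mathbb E\hat v\le v+\big(\mathbb E\|\bar A\|_{\rm op}^2\big)^{1/2}\le v+\sqrt{2b^2(\mathbb E\hat v+v+F)/p},$$
which yields $\mathbb E\hat v\le3v+2b^2/p+3b\sqrt{F/p}$.

Finally, $Z=p\hat v/b^2=\sup_{\|u\|\le1}\sum_i\langle u,G_i\rangle^2/b^2$ is a supremum of sums of independent $[0,1]$-valued variables, so it is self-bounding. By [5, Theorem 6.12], $Z\le\mathbb EZ+\sqrt{2x\,\mathbb EZ}+2x/3$ with probability at least $1-e^{-x}$. On this event, $\hat v\le2\mathbb E\hat v+2b^2x/p$. ∎

### 6.3 Proof of Lemma 5.3

Let $X$ have density $s$. Let $X'$ equal $X$ with probability $1/2$, and be an independent copy of $X$ otherwise. We claim that, for bounded $f,h\ge0$,
$$\mathbb E[f(X)h(X')]\ge\big(\mathbb E\sqrt{f(X)}\big)^2\big(\mathbb E\sqrt{h(X)}\big)^2. \tag{11}$$
Normalize $P_sf=1$, and put $a=P_s\sqrt f$. We have
$$\frac2{1+f}=1-\frac{f-1}2+\frac{(f-1)^2}{2(1+f)}\le1-\frac{f-1}2+(\sqrt f-1)^2.$$
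Hence $P_s(2/(1+f))\le3-2a\le a^{-2}$. Since $\mathbb E[f(X)h(X')]=P_s(h(1+f)/2)$, the Cauchy–Schwarz inequality gives (11).

Inequality (11) extends to $n$ independent pairs $(X_i,X'_i)$ by induction. Condition on the last pair and use the inequality for the first $n-1$ pairs. Then apply (11) to the squares of the partial expectations of $\sqrt f$ and $\sqrt h$.

Let $\mathcal L=\mathbb E_g\prod_i(1+g(X_i))$. Then
$$\mathbb E_s\mathcal L^2=\mathbb E\big(1+P_s(gg')\big)^n\le\beta^{-1/10}.$$
Since $\mathbb E_s\mathcal L=1$, Hölder's inequality gives $(\mathbb E_s\sqrt{\mathcal L})^2\ge1/\mathbb E_s\mathcal L^2\ge\beta^{1/10}$.

Let $A=\{\|\hat s-\bar s\|\le\hat\rho<r\}$. The $n$-fold version of (11), with $f=\mathcal L$ and $h=\mathbf 1_A$, gives
$$\mathbb E_g\,\mathbb P_{s(1+g/2)}(A)\ge\beta^{1/10}\,\mathbb P_s(A)^2.$$
If $\|P_s(g\Psi)\|\ge4r$, the projection of $s(1+g/2)$ is at distance at least $2r$ from $\bar s$, so the ball misses it on $A$. The left side is therefore at most $\beta+\beta/4$. Thus $\mathbb P_s(A)^2\le\frac54\beta^{9/10}<0.16$, and
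$$\mathbb P_s(\hat\rho<r)\le\mathbb P_s(A)+\beta<1/2.\qquad∎$$
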